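\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\FM}{\operatorname{FM}}
\newcommand{\LM}{\operatorname{LM}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sd}{\mathbin{\triangle}}

\title{On recognising quasi-graphic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time algorithm that decides whether a matroid, given by its rank
oracle, is quasi-graphic. This proves a conjecture of Geelen, Gerards and Whittle,
without its hypothesis of $3$-connectivity. We also strengthen a theorem of Chen and
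Whittle: for every $k$, recognising frame or lifted-graphic matroids takes exponentially
many rank evaluations even among $k$-connected quasi-graphic matroids.
\end{abstract}

\section{Introduction}

The following is Conjecture~1.7 of Geelen, Gerards and Whittle \cite{GGW}.

\begin{conjecture}\label{conj}
It can be decided in polynomial time whether a $3$-connected matroid, given by its rank
oracle, is quasi-graphic.
\end{conjecture}

For the two best-known subclasses, Chen and Whittle \cite{CW} obtained the opposite
conclusion.

\begin{theorem}\label{cw}
Neither frame matroids nor lifted-graphic matroids can be recognised with a polynomial
number of rank evaluations, even among quasi-graphic matroids.
\end{theorem}

We prove Conjecture~\ref{conj} for all matroids, $3$-connected or not, by an algorithm that
constructs a framework whenever one exists (Theorem~\ref{main1}). We also show that no
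fixed amount of connectivity removes the obstacle in Theorem~\ref{cw}. The examples in
\cite{CW} are not $5$-connected. We obtain an exponential lower bound for $k$-connected
matroids for every $k$, and it applies to the union of the two classes as well as to each of
them (Theorem~\ref{main2}).

The rest of this section contains definitions and background. We follow Oxley
\cite{Oxley}, and identify paths and cycles with their edge sets. For a set $A$ of edges of
a graph $G$, let $V(A)$ be the set of their ends and let $G[A]=(V(A),A)$. The {\em star}
$\delta(v)$ is the set of edges incident with $v$. A connected graph $G$, possibly with
loops, is {\em $2$-connected} if every $G-v$ is connected. As in \cite{GGW}, a graph $G$ is a
{\em framework} for a matroid $M$ when
\begin{enumerate}
\item[(1)] $E(G)=E(M)$;
\item[(2)] every component $H$ of $G$ satisfies $r(E(H))\le |V(H)|$;
\item[(3)] for every vertex $v$, no non-loop edge at $v$ lies in $\cl(E(G-v))$; and
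\item[(4)] for every circuit $C$, the graph $G[C]$ has at most two components.
\end{enumerate}
The {\em quasi-graphic} matroids are those with frameworks; they form a minor-closed class.
Condition (3) says exactly that $G[C]$ has no vertex of degree one for any circuit $C$.
Condition (4) was absent from the first version of \cite{GGW}, and it is redundant for
connected graphs \cite[Section~3]{GGW}.

\begin{theorem}\label{check}
A connected graph $G$ with edge set $E(M)$ is a framework for $M$ if and only if
$r(M)\le |V(G)|$ and {\rm (3)} holds. In particular, this can be tested in polynomial time.
\end{theorem}

A {\em theta} is a union of three internally disjoint paths with the same two ends. A
{\em tight handcuff} is a union of two cycles with exactly one common vertex. A {\em loose
handcuff} consists of two vertex-disjoint cycles and a minimal path joining them. The next
theorem is due to Bowler, Funk and Slilaty \cite{BFS}.

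\begin{theorem}\label{bfs}
Let $G$ be a framework for $M$, where $G$ or $M$ is connected. The cycles of $G$ can be
partitioned into classes $\cB,\cL,\cF$ so that each cycle in $\cL$ shares a vertex with each
cycle in $\cF$, and the circuits of $M$ are: the cycles in $\cB$; the thetas and tight
handcuffs with no cycle in $\cB$; the unions of two vertex-disjoint cycles in $\cL$; and the
loose handcuffs with both cycles in $\cF$.
\end{theorem}

A subgraph or edge set is {\em balanced} if all its cycles are in $\cB$. Balanced sets give
graphic restrictions. If $G[A]$ has $\omega(A)$ components, of which $\beta(A)$ are balanced,
then
\begin{equation}\label{rank}
r(A)=\begin{cases}
|V(A)|-\omega(A)+1&\text{if $A$ contains a cycle in $\cL$},\\
|V(A)|-\beta(A)&\text{if $A$ contains a cycle in $\cF$ or is balanced}.
\end{cases}\tag{R}
\end{equation}
Given any graph $G$ and any set $\cB$ of cycles of which no theta contains exactly two, the
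choices $\cL=\emptyset$ and $\cF=\emptyset$ give Zaslavsky's {\em frame matroid}
$\FM(G,\cB)$ and {\em lifted-graphic matroid} $\LM(G,\cB)$, respectively \cite{Zas}. Both have
$G$ as a framework. The lifted-graphic matroids are also those of the form $N\backslash e$
with $N/e$ graphic.

A {\em bracelet} is a union of two vertex-disjoint unbalanced cycles. In Theorem~\ref{bfs}
we have $M=\FM(G,\cB)$ exactly when all bracelets are independent, and $M=\LM(G,\cB)$
exactly when all are dependent. A connected quasi-graphic matroid has a connected
framework. Indeed, if some circuit meets two components of $G$, then $\cF=\emptyset$, and
identifying one vertex from each component does not change $\LM(G,\cB)$.

Theorem~\ref{main1} is an analogue of Seymour's theorem \cite{Seymour} that graphic matroids can
be recognised, and graphs for them constructed, in polynomial time from a rank oracle. We use
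his algorithm throughout. The closest later result that we know of is that of Guenin and Heo
\cite{GH}, who recognise binary lifts of graphic matroids from a binary matrix.
Conjecture~\ref{conj} is still recorded as open in \cite{BCW}. A $3$-connected representable
quasi-graphic matroid is frame or lifted-graphic \cite[Theorem~1.4]{GGW}, so our algorithm
also recognises the union of these classes among $3$-connected representable matroids. The
exponent in its running time is large, and we have not tried to reduce it.

\section{Cycle spaces and bracelets}

Throughout this section $G$ is a $2$-connected framework for a matroid $M$ on $E$. An
algorithm has access to $M$ but not to $G$. It may {\em guess} a bounded number of objects
from lists of polynomial length. This means that it tries every possibility, abandons any run
in which a step is impossible or the time bound is exceeded, and tests each resulting graph by
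Theorem~\ref{check}. So we need only analyse a run in which the guesses are right. ``We can
find'' will mean in polynomial time with such guesses.

Let $\cZ(G)$ denote the binary cycle space of $G$. A graph with this cycle space need not be
a framework for $M$. Nevertheless, it is enough to know $\cZ(G)$.

\begin{lemma}\label{realise}
Given $\cZ(G)$, we can find a connected framework $H$ for $M$ with $\cZ(H)=\cZ(G)$.
\end{lemma}

\begin{proof}
Obtain $\hat G$ from $G$ by turning each loop into a pendant edge to a new vertex. We know
$\cZ(\hat G)$. We maintain a family $\mathcal P$ of paths of $\hat G$, initially empty.

In each round we construct a connected graph $\hat H$ with $\cZ(\hat H)=\cZ(\hat G)$ in which
every member of $\mathcal P$ is a path. To do so, take a new element $e_P$ for each
$P\in\mathcal P$, realise the span of $\cZ(\hat G)$ and the sets $P+e_P$ as the cycle space
of a connected graph, and delete the new elements. The loops of $G$ are bridges of $\hat H$.
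Identify the two ends of each of them to obtain $H$. Then $\cZ(H)=\cZ(G)$ and
$|V(H)|=|V(G)|$. If $H$ is a framework, we stop.

Otherwise (3) fails, and we find a circuit $K$ of $M$ such that $H[K]$ has a vertex of degree
one. As $K$ is not a union of cycles, it is a loose handcuff $C_1\cup P\cup C_2$ of $G$. Its
three parts can be read from $\cZ(G)$. Let $p_i$ be the end of $P$ on $C_i$ in $G$.

We next find a nonempty path $I_i\subseteq C_i$ of $\hat G$ with end $p_i$. If $C_i$ is a
loop, take $I_i=C_i$. Otherwise, using $M(G)$, find a minimal $R\subseteq E-K$ such that some
cycle $Z\subseteq K\cup R$ has an edge in $C_i$ and an edge in $P$. Such a cycle exists if and
only if $R$ contains a path from $V(C_i)-p_i$ to $V(K)-V(C_i)$ with no internal vertex in
$V(K)$. Since $G-p_i$ is connected, $R$ exists and is such a path. Take $I_i=Z\cap C_i$.

Add to $\mathcal P$ the six paths $I_1$, $I_2$, $P$, $I_1\cup P$, $P\cup I_2$ and
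$I_1\cup P\cup I_2$ of $\hat G$. If all six were paths of $\hat H$, then $P$ would run from
$C_1$ to $C_2$ in $H$, and $H[K]$ would have no vertex of degree one. So one of them is not a
path of $\hat H$.

To bound the number of rounds we use conditions on triples, in the spirit of \cite{GG}. Fix a
spanning tree $T$ of $\hat G$; it is a spanning tree of every $\hat H$. For a path $P$ of
$\hat G$, let $T_P$ be the subset of $T$ with $P\sd T_P\in\cZ(\hat G)$. In $\hat H$, the forests
$P$ and $T_P$ have the same vertices of odd degree, so one is a path if and only if the other
is. Now $T_P$ is a path if and only if, in the tree $\hat H[T]$, no edge outside $T_P$ lies
between two edges of $T_P$, and any three edges of $T_P$ lie on a common path. Thus
$\mathcal P$ imposes conditions of the forms ``$g$ is not between $e$ and $f$'' and ``$e,f,g$
lie on a path''. There are $O(|E|^3)$ such conditions, and each unsuccessful round imposes a
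new one.
\end{proof}

The next lemma is essentially a special case of a theorem of Coullard and Hellerstein
\cite{CH} on port oracles. We include a proof.

\begin{lemma}\label{port}
Let $s,t$ be distinct vertices in one component of an unknown graph $J$ with known edge set,
and let $Y$ be the union of the $s$--$t$ paths. Suppose that we can test whether a set of edges
contains an $s$--$t$ path. Then we can find $s$--$t$ paths $P_0,\dots,P_j$ with union $Y$ such
that the sets $P_0\sd P_i$ span $\cZ(J[Y])$. Moreover, no path of $J\backslash Y$ joins two
distinct vertices of $J[Y]$.
\end{lemma}

\begin{proof}
Let $Y'$ be the union of the paths found so far. We maintain a family $\mathcal D$ of minimal
$s$--$t$ cuts of $J[Y']$ such that any two vertices of $J[Y']$ are separated by one of them.
Begin with one path $P_0$ and its one-edge cuts.

Suppose that $E(J)-D$ contains an $s$--$t$ path for some $D\in\mathcal D$. Choose a minimal
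$R\subseteq E(J)-Y'$ such that $(Y'-D)\cup R$ contains an $s$--$t$ path, and add this path to
the list. The set $R$ is a path between the two sides of $D$ with no internal vertex in
$V(Y')$. So the dimension of the cycle space grows by one, and the sets $P_0\sd P_i$ still span
it. Add an edge of $R$ to each member of $\mathcal D$ that has ceased to be a cut, and include
all the cuts $D+e$ with $e\in R$. The property of $\mathcal D$ is preserved.

When there is no such $D$, no path of $J\backslash Y'$ joins two vertices of $J[Y']$, and hence
$Y'=Y$.
\end{proof}

An {\em anchor} is a set $X\subseteq E$ such that $G[X]$ is connected and unbalanced; thus
$r(X)=|V(X)|$. A {\em leg} of $X$ is an edge from $V(X)$ to $V(G)-V(X)$. An {\em open ear} of
$X$ is a path of $G\backslash X$ that meets $V(X)$ precisely in its two distinct ends. A
{\em closed ear} is a cycle of $G\backslash X$ with exactly one vertex in $V(X)$. The
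{\em end edges} of an ear are those incident with $V(X)$, and a {\em chord} is an ear with one
edge.

\begin{lemma}\label{contract}
Let $X\subseteq E$.
\begin{itemize}
\item[(i)] If $X$ contains a cycle in $\cL$, or $X$ is an anchor and $G-V(X)$ is balanced,
then $M/X=M(G/X)$.
\item[(ii)] If $X$ is an anchor with distinct legs $h,h'$, then the circuits of $M/X$
containing $h$ and $h'$ are the ears with these end edges.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{rank}, and it gives (ii) when $X$ contains a cycle in $\cL$.
Otherwise $X$ contains a cycle in $\cF$. By \eqref{rank}, the chords are then loops of $M/X$,
and the rest of $M/X$ is the frame matroid of $G-V(X)$ with each leg added as an unbalanced
loop at its outer end. In a frame matroid, the circuits containing two unbalanced loops consist
of these loops and a path, possibly trivial, between them.
\end{proof}

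\begin{lemma}\label{block}
Let $X$ be an anchor, and let $B$ be a block of $G-V(X)$ that contains a cycle, where loops
count as blocks. Given $X$, we can find the cycle space of a subgraph of $G-V(X)$ that
contains $B$.
\end{lemma}

\begin{proof}
If $B$ is a loop, guess it. Otherwise there are two paths from $V(X)$ to $B$ that are disjoint
outside $V(X)$. Guess their first edges $h,h'$. These are legs with distinct outer ends $s,t$.
By Lemma~\ref{contract}(ii), a set $A\subseteq E-X$ contains an $s$--$t$ path of $G-V(X)$ if and
only if $h$ and $h'$ lie in the same component of $(M/X)|(A\cup\{h,h'\})$. So we may apply
Lemma~\ref{port} to $G-V(X)$, regarding the other elements of $E-X$ as isolated loops. The
resulting graph $G[Y]$ contains two vertices of $B$. By the last assertion of that lemma, it
contains $B$.
\end{proof}

\begin{lemma}\label{bracelet}
Given the two cycles $C,C'$ of a bracelet of $G$, we can find $\cZ(G)$.
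\end{lemma}

\begin{proof}
If $C\cup C'$ is dependent, then $C,C'\in\cL$. By Lemma~\ref{contract}(i), fundamental
cocircuits of $M/C$ and $M/C'$ give the cut spaces of $G/C$ and $G/C'$. Every vertex misses
$C$ or $C'$, so the sum of these spaces is the cut space of $G$. This determines $\cZ(G)$.

Now suppose that $C,C'\in\cF$, and fix $e\in C$ and $e'\in C'$. A set $A$ contains a path from
$C$ to $C'$ if and only if some circuit in $A\cup C\cup C'$ contains $e$ and $e'$. Indeed, a
path gives a loose handcuff. If there is no path, such a circuit would include a cycle in $\cL$
disjoint from $C'$, which is impossible. So Lemma~\ref{port} applies to $G/(C\cup C')$. It gives
paths $P_0,\dots,P_j$ from $C$ to $C'$, with union $Y$. Let $G_0=G[C\cup C'\cup Y]$.

Consider $M|(C\cup C'\cup P_0\cup P_i)$. If $P_0$ and $P_i$ have the same end on $C$, then $C$
lies in one series class. Otherwise their ends divide $C$ into two arcs, each within a series
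class. These classes differ, since deleting an edge from each arc leaves a connected unbalanced
graph on the same vertices. So we can find the arcs, and likewise those of $C'$. Adding to
$P_0\sd P_i$ one arc from each divided cycle gives a member of $\cZ(G_0)$. These members,
together with $C$ and $C'$, span $\cZ(G_0)$.

Let $B$ be the block of $G-V(C')$ containing $C$, and define $B'$ symmetrically. Every bridge of
the subgraph $G_0$, other than a loop, has at least two attachments. By the last assertion of
Lemma~\ref{port}, they all lie on $C$ or all lie on $C'$, so the bridge is contained in $B$ or
$B'$. Take a spanning tree of $G_0$ containing $C-e$ and $C'-e'$, and extend it to one of $G$.
Each fundamental cycle is a loop or lies in $G_0$, $B$ or $B'$. By Lemma~\ref{block} we can find
the cycle spaces of subgraphs containing $B$ and $B'$. The loops not yet accounted for are the
edges that lie neither in $G_0$ nor in a member of these two spaces. This gives $\cZ(G)$.
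\end{proof}

\begin{lemma}\label{finish}
Given an anchor $X$ such that $G-V(X)$ is unbalanced, we can find a connected framework for $M$
with cycle space $\cZ(G)$.
\end{lemma}

\begin{proof}
Lemma~\ref{block} gives the cycle space of an unbalanced subgraph of $G-V(X)$. By \eqref{rank},
one of its fundamental cycles with respect to any maximal forest is unbalanced. Guess such a
cycle $C$. Repeating this with the anchor $C$ gives a bracelet. Now apply Lemmas~\ref{bracelet}
and \ref{realise}.
\end{proof}

\section{Ears and arrangements}

When Lemma~\ref{finish} does not apply, we shall have to distribute the edges of an anchor along
a bounded number of paths. We isolate this problem first. A {\em colouring} of a set is any
function on it.

\begin{lemma}\label{arrange}
Fix $k$. Suppose that we are given a set $S$, distinct elements $a_1,b_1,\dots,a_k,b_k$ of $S$, a
family $\mathcal I$ of subsets of $S$ avoiding these elements, and a family of colourings $\chi$
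of $S$, each satisfying $\chi(a_i)\ne\chi(b_i)$ for at most two indices $i$. In polynomial time
we can find, if it exists, a partition of $S$ into $k$ sequences, the $i$th running from $a_i$ to
$b_i$, such that
\begin{itemize}
\item[(i)] each colouring changes value at most once along each sequence, and
\item[(ii)] each member of $\mathcal I$ is consecutive in some sequence.
\end{itemize}
\end{lemma}

\begin{proof}
A {\em cluster} is a component of the hypergraph with vertex set $S-\{a_1,b_1,\dots,a_k,b_k\}$
and edge set $\mathcal I$. Every cluster is consecutive in every solution. Say that a cluster $U$
{\em fits} $i$ if it has an ordering for which the sequence $a_i,U,b_i$ satisfies (i) and the
members of $\mathcal I$ inside $U$ are consecutive. To test this, check that each $\chi$ takes
only the values $\chi(a_i),\chi(b_i)$ on $U$. Then seek an ordering of $U\cup\{a_i,b_i\}$ in which
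$U+a_i$, $U+b_i$, all colour classes and all members of $\mathcal I$ inside $U$ are consecutive.
This is the consecutive-ones problem, which is solvable in polynomial time \cite{BL}.

For clusters $U,U'$ that fit $i$, write $U\preceq_i U'$ if no colouring with
$\chi(a_i)\neq\chi(b_i)$ takes the value $\chi(b_i)$ somewhere on $U$ and the value $\chi(a_i)$
somewhere on $U'$. This relation is transitive. So a solution amounts to assigning to each
cluster an index that it fits, in such a way that any two clusters assigned $i$ are comparable
under $\preceq_i$.

Let $\Lambda(U)$ be the set of indices that $U$ fits. If $|\Lambda(U)|\ge3$, then for each $\chi$
there is an $i\in\Lambda(U)$ with $\chi(a_i)=\chi(b_i)$. Hence $\chi$ is constant on $U$, with a
value determined by $\Lambda(U)$. In a solution, all clusters with the same set $\Lambda$ of size
at least three can therefore be moved next to one of them. Guess an index for each of the at most
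$2^k$ such sets. Now every cluster has at most two options and all constraints involve pairs of
clusters. This is an instance of $2$-satisfiability.
\end{proof}

The following argument is used in \cite{GGW} to obtain strong frameworks.

\begin{lemma}\label{roll}
Let $G$ be an unbalanced $2$-connected framework for a connected matroid $M$ of rank at least two.
If $G-v$ is balanced, then turning a suitable nonempty set of non-loop edges at $v$ into loops at
their other ends gives another connected framework for $M$.
\end{lemma}

\begin{proof}
Let $h$ be a non-loop edge at $v$. By \eqref{rank}, $F=\cl(E(G-v)+h)$ is a balanced hyperplane, so
it contains no loop of $G$. Some non-loop edge at $v$ is outside $F$, as otherwise $E(M)-F$ would
have rank one and $M$ would be disconnected. Turn the edges of $F\cap\delta(v)$ into loops at their
other ends. The graph stays connected, the star of $v$ becomes $E(M)-F$, and the other stars are
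unchanged. Apply Theorem~\ref{check}.
\end{proof}

We come to the main step. Two elements are {\em in series} if they lie in the same circuits. The
{\em nullity} of a set $X$ is $|X|-r(X)$.

\begin{lemma}\label{core}
Let $M$ be a connected, non-graphic, quasi-graphic matroid all of whose connected frameworks are
$2$-connected. Then we can find a connected framework for $M$.
\end{lemma}

\begin{proof}
Let $E=E(M)$, let $G$ be a connected framework with as many loops as possible, and let
$n=r(M)=|V(G)|$. By Lemma~\ref{roll}, every $G-v$ is unbalanced, so $r(E(G-v))=n-1$. By
Lemma~\ref{finish}, we are done whenever we can guess one cycle of a bracelet. In particular we
may assume that $G$ has no loops.

For a set $X\subseteq E$ and for each pair $h,h'\in E-X$, possibly equal, compute one circuit of
$M/X$ containing $h$ and $h'$, if there is one. Call these circuits {\em listed}. To
{\em enlarge} $X$ is to guess a listed circuit and add it to $X$. This raises the nullity by one
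and creates no coloops in $M|X$.

\medskip\noindent{\em Step 1: finding an anchor.}
Using Seymour's algorithm, find a minor-minimal non-graphic minor $N=M/I\backslash J$, with $I$
independent. By Tutte's excluded-minor theorem, $N$ has corank at most five. Let $X$ be a
non-graphic component of $M|(I\cup E(N))$. Then $X$ is unbalanced and has nullity at most five.

If $G[X]$ is disconnected, then $X$ contains a cycle in $\cL$, and by \eqref{rank} $G[X]$ has at
most six components. Also $M/X=M(G/X)$. Take a shortest path between two components. Its internal
vertices are not cut vertices of $G/X$, and $G/X$ has no cut edge, so its first and last edges lie
on a cycle of $G/X$. Enlarging $X$ by the listed circuit through these edges reduces the number of
components. After at most five such enlargements, $X$ is an anchor of nullity at most ten and
$M|X$ has no coloops.

By Lemma~\ref{finish} we may assume that $G-V(X)$ is balanced. This remains true under further
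enlargements. So $M/X=M(G/X)$, and its circuits are the ears of $X$ and the cycles of $G-V(X)$.
For every ear there is a listed ear with the same end edges.

Say that an ear is {\em free over} $A\subseteq X$ if it is independent in $M/A$. Let $Q$ be an ear
whose end edges are legs $h,h'$ into a component $K$ of $G-V(X)$. Extend $Q-\{h,h'\}$ to a spanning
tree $T$ of $K$. Then $T$ spans $E(K)$, the sets $T+h$ and $T+h'$ are independent in $M/A$, and the
edges of $T-Q$ are coloops of $M|(A\cup T\cup Q)$. This proves the following.
\begin{itemize}
\item[(a)] $Q$ fails to be free over $A$ if and only if $h$ and $h'$ are parallel in
$M/(A\cup E(K))$. In particular, freeness depends only on the end edges.
\end{itemize}
We shall also use the next bound.
\begin{itemize}
\item[(b)] If $E(G-V(X))\subseteq F\subseteq E-X$ and no ear contained in $F$ is free over $A$, then
$r(A\cup F)\le r(A)+n-r(X)$.
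\end{itemize}
Indeed, for each component of $G-V(X)$ take a spanning tree and, if possible, one of its legs in
$F$. These are at most $n-|V(X)|$ edges, and they span $F$ in $M/A$.

\medskip\noindent{\em Step 2: making the stars of the anchor cocircuits.}
For $v\in V(X)$ put $d(v)=r(X)-1-r(X-\delta(v))$. By (3), and since $M|X$ has no coloops,
$0\le d(v)\le |X\cap\delta(v)|-2$. Hence $\sum_v d(v)\le 2(|X|-|V(X)|)\le20$.

Consider enlarging $X$ by an ear $Q$. The rank of $X$ grows by $|Q|-1$, and proper subsets of $Q$
are independent in $M/X$. So $d(u)$ does not increase unless $Q$ is closed at $u$, in which case it
increases by at most one. The new vertices have $d=0$. If $Q$ avoids $v$ and is free over
$X-\delta(v)$, then $d(v)$ decreases.

Suppose that $d(v)>0$. Since $r(E(G-v))=n-1$, statements (a) and (b) give a listed ear $Q$ that
avoids $v$ and is free over $X-\delta(v)$. Add it. If $Q$ is closed at $u$, then, as $G-u$ is
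connected, $X\cup Q$ has an open ear $Q'$ from $V(Q)-u$ to $V(X)-u$, which we may take to be listed.
The set $Q'\cup(Q-\delta(u))$ is a tree meeting $V(X)$ in one vertex, so $Q'$ is free over
$(X\cup Q)-\delta(u)$. Add $Q'$ too. In either case $\sum_v d(v)$ has decreased.

After at most forty enlargements, $X$ has nullity at most fifty and every star of $G[X]$ is a
cocircuit of $M|X$. From now on $X$ is fixed.

Each $G[X]-u$ is unbalanced, since its edge set has rank $|V(X)|-1$. So an unbalanced closed ear
lies in a bracelet. If there is one, then by (a) with $A=\emptyset$ there is a listed one, and we
are done. We may thus assume that all closed ears are balanced. The open ears are now precisely the
circuits of $M/X$ that are independent in $M$.

Say that an ear {\em touches} a cocircuit $D$ of $M|X$ if it is free over $X-D$, or equivalently if
together with $X-D$ it spans $X$. Closed ears touch nothing. By (3), an open ear touches the star of
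$v$ in $G[X]$ if and only if $v$ is one of its ends. For an open ear $Q$, let $\chi_Q$ colour $X$ by
the series classes of $M|(X\cup Q)$. If distinct elements $e,f$ are in series in $M|X$, then
$\{e,f\}$ is a cocircuit of $M|X$, and $Q$ touches it if and only if $\chi_Q(e)\ne\chi_Q(f)$.

\medskip\noindent{\em Step 3: dividing the anchor into segments.}
The vertices of degree at least three divide $G[X]$ into a bounded number of paths, possibly closed,
which we call {\em threads}. If both ends of an open ear $Q$ are internal vertices of one thread, let
$I(Q)$ be the part of the thread between them. Call such an ear {\em bad} if the cycle $Q\cup I(Q)$ is
unbalanced. By (a) with $A=I(Q)$, this depends only on its end edges. If $Q$ is bad and $u$ is one of
its ends, then an unbalanced cycle of $G[X]-u$ avoids the interior of the thread. So $Q\cup I(Q)$ lies
in a bracelet.

Suppose that $Q,Q'$ are listed bad ears on one thread and that $I(Q)$ and $I(Q')$ share no edge. Let
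$e\in I(Q)$. We claim that $I(Q)$ is the set of elements of $X$ in series with $e$ in
$M|(X\cup Q\cup Q')$. The internal vertices of $I(Q)$ have degree two in $G[X\cup Q\cup Q']$, so the
edges of $I(Q)$ are in series. The other edges of the thread differ from $e$ under $\chi_Q$. Finally,
let $P$ be the path on the internal vertices of the thread. Deleting $e$ from $G[P\cup Q\cup Q']$
leaves a connected unbalanced graph, so some circuit through $e$ avoids $X-P$. This proves the claim.
We can therefore find $Q\cup I(Q)$ by guessing $Q$, $Q'$ and $e$, and we are done.

So we may assume that on each thread the paths $I(Q)$ of the bad ears meet pairwise, and hence have a
common vertex. Choose such a vertex on each thread that has a bad ear. Call these vertices, and the
vertices of degree at least three in $G[X]$, {\em pins}. They divide $G[X]$ into a bounded number of
paths, possibly closed, called {\em segments}. A {\em place} is a pin or the set of internal vertices
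of a segment. An open ear is {\em short} if its ends lie in the same place, and {\em long} otherwise.

If $Q$ is short, then $Q\cup I(Q)$ is a circuit, and each of $Q$ and $I(Q)$ lies in a series class of
$M|(X\cup Q)$. The other circuits of this restriction are thus those of $M|X$ and those obtained from
them by replacing $I(Q)$ with $Q$. Hence:
\begin{itemize}
\item[(c)] if $Q$ is short, the colour classes of $\chi_Q$ are $I(Q)$ and the sets $S-I(Q)$, where $S$
is a series class of $M|X$.
\end{itemize}

\medskip\noindent{\em Step 4: rearranging the segments.}
Guess the first and last edges of every segment and their incidences with the pins. In particular we
now know the stars of the pins in $G[X]$. Let $a_i,b_i$, for $1\le i\le k$, be the first and last edges
of the segments with at least two edges. For an open ear $Q$, we have $\chi_Q(a_i)\ne\chi_Q(b_i)$ if and
only if exactly one end of $Q$ is internal to the $i$th segment; here we use (c) when $Q$ is short.
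Thus $Q$ is short exactly when there is no such $i$ and $Q$ touches the star of no pin. In that case
$I(Q)$ is the only colour class of $\chi_Q$ that contains no guessed edge.

Apply Lemma~\ref{arrange} to the edges of these $k$ segments. Use the colouring by series classes of
$M|X$, the colourings $\chi_Q$ of the listed long ears, and the sets $I(Q)$ of the listed short ears.
The segments of $G[X]$ form a solution, so we find some solution. Replacing the segments by its
sequences gives a known connected graph $H$ with edge set $X$ and $|V(X)|$ vertices. Every star of $H$
is a cocircuit of $M|X$, and the places of $H$ correspond to those of $G[X]$.

For an open ear $Q$, let $\Delta(Q)$ be the set of vertices of $H$ whose stars it touches. This set is
computable, depends only on the end edges of $Q$, and has exactly two elements. If $Q$ is long, there is
one in each of the two places containing the ends of $Q$. If $Q$ is short, then by (c) they are the ends
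of the path $I(Q)$ in $H$; they lie in one place and determine $I(Q)$.

\medskip\noindent{\em Step 5: extending $H$ to a framework.}
Let $K$ be a component of $G-V(X)$, and let $W$ be the set of its neighbours in $V(X)$. Then
$|W|\ge2$. By (a), for each star $D$ of $H$, being equal or being the end edges of an ear that does not
touch $D$ is an equivalence relation on the legs into $K$. Legs with the same end in $W$ are equivalent,
as closed ears touch nothing. So for distinct $p,q\in W$, all ears from $p$ to $q$ through $K$ have the
same set $\Delta_{pq}$, and
\[
\Delta_{pq}\subseteq\Delta_{ps}\cup\Delta_{sq}\qquad\text{for distinct }p,q,s\in W.
\]
Call the pair $pq$ short or long according to the type of these ears.

We claim that distinct pairs have distinct sets $\Delta$. By Step~4, two distinct pairs with the same set
must both be long and must occupy the same two places. If $\Delta_{pq}=\Delta_{ps}$ with $q\ne s$, then
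$\Delta_{qs}$ is the same set. So $p,q,s$ lie in two places although all three pairs are long, a
contradiction. Thus $\Delta_{pq},\Delta_{ps},\Delta_{qs}$ are distinct. No vertex lies in exactly one of
them, so they form a triangle, and $\Delta_{qs}=\Delta_{pq}\sd\Delta_{ps}$. Next suppose that
$\Delta_{pq}=\Delta_{p'q'}$ for four distinct vertices, labelled so that $p$ and $p'$ lie in the same
place. Then
\[
\Delta_{pp'}=\Delta_{pq}\sd\Delta_{qp'}=\Delta_{p'q'}\sd\Delta_{qp'}=\Delta_{qq'},
\]
which is impossible as $pp'$ is short. This proves the claim.

Fix $p\in W$. The sets $\Delta_{pq}$ meet pairwise. No three of them form a triangle, since
$\Delta_{pt}\ne\Delta_{qs}$. So they have a common vertex $\alpha_K(p)$. Let $\alpha_K(q)$ be the other
vertex of $\Delta_{pq}$. Then $\alpha_K:W\to V(H)$ is injective, and
$\Delta_{qs}=\{\alpha_K(q),\alpha_K(s)\}$ for all distinct $q,s\in W$.

Construct $G'$ from $H$ and $G-V(X)$ as follows. Attach each leg from $q$ into $K$ at $\alpha_K(q)$ in
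place of $q$, and let each chord $Q$ join the two vertices of $\Delta(Q)$. Then $G'$ is connected and has
$n$ vertices, and each open ear $Q$ of $G$ is a path of $G'$ with ends $\Delta(Q)$.

The stars of the vertices outside $H$ are unchanged, so (3) holds there. Let $y\in V(H)$ have star $D$ in
$H$. No ear contained in $E(G'-y)$ touches $D$, so $r(E(G'-y))\le n-1$ by (b). Since the maps $\alpha_K$
are injective, $E(G'-y)$ contains a leg into every $K$, and so contains a basis of $M/X$. Let $e$ be an
edge of $G'$ at $y$. Either $e\in D$, or $E(G'-y)+e$ contains an ear touching $D$. In both cases
$E(G'-y)+e$ spans $X$, and so has rank $n$. Thus (3) holds at $y$, and $G'$ is a framework for $M$. By
hypothesis it is $2$-connected.

We do not know $G'$, but we can compute $\cZ(G')$. Take the fundamental circuits $Q$ of
$M/X=M(G'/X)$ with respect to a basis. If $Q$ is dependent in $M$, then it is a cycle of $G$, and also of
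$G'$. Otherwise $Q$ is an open ear, and we complete it to a cycle of $G'$ by a path of $H$ between the
vertices of $\Delta(Q)$. These cycles and $\cZ(H)$ span $\cZ(G')$. Now apply Lemma~\ref{realise} to $G'$.
\end{proof}

\section{Two-sums and joints}

Lemma~\ref{core} and the next lemma already prove Conjecture~\ref{conj}. The remainder of this section
serves to remove the connectivity hypothesis.

\begin{lemma}\label{cut}
Let $G$ be a connected unbalanced framework for a connected matroid $M$. Suppose that $G$ is the union of
edge-disjoint subgraphs $G_1,G_2$ that share only a vertex $v$ and have at least two vertices each. Then
both are unbalanced, $(E(G_1),E(G_2))$ is a $2$-separation of $M$, and $M$ is $\FM(G,\cB)$ or
$\LM(G,\cB)$.
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{rank}, since $|V(G_1)|+|V(G_2)|=r(M)+1$. If $G$ has both a
dependent and an independent bracelet, then $G-v$ has a cycle in $\cL$ and a cycle in $\cF$. These meet,
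so we may assume that both lie in $G_1-v$. An unbalanced cycle of $G_2$ misses both, contrary to
Theorem~\ref{bfs}.
\end{proof}

A {\em frame representation} of a connected matroid $M$ is a connected framework $G$ in which $G[C]$ is
connected for every circuit $C$; equivalently, $M=\FM(G,\cB)$. For $L\subseteq E(M)$, we call $(M,L)$
{\em jointed} if $M$ has a frame representation in which all elements of $L$ are loops. Such pairs, and the
constructions in the next lemma, are studied for frame matroids by DeVos, Funk and Pivotto \cite{DFP}. In
the next two lemmas $M=M_1\oplus_2M_2$ is connected, the basepoint is $p$, and $A=E(M_1)-p$ and
$B=E(M_2)-p$.

\begin{lemma}\label{sum}
Let $L_1\subseteq A$ and $L_2\subseteq B$.
\begin{itemize}
\item[(i)] Suppose that $M_2$ is graphic. If $M_1$ is quasi-graphic, then so is $M$. If $(M_1,L_1)$ is
jointed, then so is $(M,L_1)$.
\item[(ii)] If $(M_1,L_1+p)$ and $(M_2,L_2+p)$ are jointed, then so is $(M,L_1\cup L_2)$.
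\end{itemize}
\end{lemma}

\begin{proof}
For (i), take a connected graph whose cycle matroid is $M_2$. Identify the ends of $p$ in it with the ends,
possibly equal, of $p$ in a connected framework for $M_1$, and delete $p$. For (ii), identify the vertices
carrying $p$ in the two representations, and delete $p$. In each case the graph is connected and has at
least $r(M)$ vertices. By the description of the circuits of a $2$-sum, no circuit has a vertex of degree
one, and all circuits are connected if this was so in both parts. Apply Theorem~\ref{check}.
\end{proof}

\begin{lemma}\label{split}
Let $L\subseteq E(M)$ meet $A$.
\begin{itemize}
\item[(i)] If $L\subseteq A$ and $M_2$ is graphic, then $(M,L)$ is jointed if and only if $(M_1,L)$ is.
\item[(ii)] Otherwise, $(M,L)$ is jointed if and only if $(M_1,(L\cap A)+p)$ and $(M_2,(L\cap B)+p)$ are.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{sum} gives one direction. Conversely, let $G$ show that $(M,L)$ is jointed, and let
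$\ell\in L\cap A$. A circuit $K$ that contains $\ell$ and meets $B$ is a handcuff, with cycles $\{\ell\}$ and
$C$, say. We obtain $M_1$ from $M|(A\cup K)$ by contracting all but any one element of $K\cap B$, and calling
that element $p$. We obtain $M_2$ symmetrically. Deleting edges and contracting forests preserves frameworks
\cite[Lemma~4.1]{GGW}, loops, and connectedness of circuits. If we keep an edge of $C$ whenever $C$ meets
$B$, then the contracted subset of $K\cap B$ is a forest. This proves (i).

If $B$ is unbalanced, choose $K$ with $C\subseteq B$. Keeping an edge of $C$ in forming $M_1$, and keeping
$\ell$ in forming $M_2$, makes $p$ a loop in both graphs. So in proving (ii) we may assume that $B$ is
balanced. Then $L\subseteq A$, and $M_2$ is not graphic.

Call the components of $G[A]$ and $G[B]$ {\em pieces}, and the vertices of $V(A)\cap V(B)$ {\em contacts}.
Each contact lies in two pieces. If there are $b$ balanced pieces, then $r(A)+r(B)=r(M)+1$ shows that there
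are $b+1$ contacts. Every piece has a contact, and every balanced piece has at least two, as $M$ is connected.
A balanced piece with exactly two contacts may be replaced by a single edge. This undoes a $2$-sum with a
graphic matroid, so it preserves our assumptions, and by Lemma~\ref{sum}(i) it suffices to prove the
conclusion afterwards. Make all such replacements.

If every piece of $B$ were a single edge, then $M_2$ would be a circuit. So some piece of $B$ has at least
three contacts. Counting incidences between pieces and contacts now shows that there is just one unbalanced
piece $G[A_0]$, that it has just one contact $w$, and that the other pieces of $A$ are single edges. These
edges are coloops of $M_1\backslash p$, so they are in series with $p$ in $M_1$ and belong to $K$.

The graph $G[K-A_0]$ is connected and has no vertex of degree one except possibly $w$. So it contains $C$, and
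$C$ meets $B$. Thus $(K\cap A)-\ell$ is a forest, and $(M_2,\{p\})$ is jointed. Contracting all of $K-A_0$
except for an edge of $C\cap B$ shows that $G[A_0]$, with a loop $p$ at $w$, is a frame representation of
$M_1/(A-A_0)$. Moving $p$ to the end of a new path from $w$ with edge set $A-A_0$ gives a frame representation
of $M_1$. Hence $(M_1,L+p)$ is jointed.
\end{proof}

We recall that a $2$-separation, and hence the canonical tree decomposition of a connected matroid into
$3$-connected matroids, circuits and cocircuits, can be found in polynomial time by matroid intersection.
A $2$-separation $(A,B)$ displayed by an edge of this tree is crossed by no other: each $2$-separation has a side
contained in $A$ or in $B$. See \cite{CE} and \cite[Section~8.3]{Oxley}.

\begin{lemma}\label{joint}
Given a connected matroid $M$ and a nonempty set $L\subseteq E(M)$, we can decide in polynomial time whether
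$(M,L)$ is jointed, and if so find a frame representation that shows it.
\end{lemma}

\begin{proof}
By repeated use of Lemma~\ref{split}, we may assume that $M$ is $3$-connected. We may also assume that
$|E(M)|\ge4$, so that $M$ is simple. Fix $\ell\in L$. Call a connected framework {\em suitable} if the elements
of $L$ are loops and $\{\ell\}$ lies in an independent bracelet. In such a framework $\{\ell\}\in\cF$, so all
cycles in $\cL$ pass through the end of $\ell$. Hence it is a frame representation. Suitability can be tested by
examining one unbalanced cycle disjoint from $\ell$. It depends only on the cycle space, since an independent
union of two distinct cycles must be a bracelet.

Suppose that $G$ shows that $(M,L)$ is jointed, and let $v$ be the end of $\ell$. By Lemma~\ref{cut}, all
connected unbalanced frameworks for $M$ are $2$-connected. If $G-v$ is unbalanced, then $G$ is suitable. Otherwise
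Lemma~\ref{roll} gives a connected framework with a further loop away from $v$, and this framework is suitable as
$M$ is simple. So a suitable framework exists, and Lemma~\ref{finish} with the anchor $\{\ell\}$ finds one.
\end{proof}

\section{Proof of the main theorems}

We can now prove the two results announced in the introduction.

\begin{theorem}\label{main1}
There is a polynomial-time algorithm that, given the rank oracle of any matroid $M$, either constructs a framework
for $M$ or correctly reports that $M$ is not quasi-graphic.
\end{theorem}

\begin{theorem}\label{main2}
For every $k\ge3$ there are an $\varepsilon>0$ and arbitrarily large $k$-connected frame matroids $M$ with the
following property. For every family $\mathcal A$ of at most $2^{\varepsilon|E(M)|}$ subsets of $E(M)$, some
$k$-connected quasi-graphic matroid on $E(M)$ that is neither frame nor lifted-graphic has the same rank as $M$ on
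each member of $\mathcal A$. There are also arbitrarily large $k$-connected lifted-graphic matroids $M$ with this
property.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main1}]
A matroid is quasi-graphic if and only if its components are. So we may assume that $M$ is connected and, by
Seymour's algorithm, that it is not graphic. By Lemma~\ref{sum}(i) we may repeatedly discard graphic leaves of its
canonical tree decomposition. If what remains is $3$-connected, then Lemmas~\ref{cut} and \ref{core} finish the
proof.

Otherwise, an edge of the tree gives $M=M_1\oplus_2M_2$, with basepoint $p$, where neither part is graphic and the
corresponding $2$-separation $(A,B)$ is not crossed. Using Seymour's algorithm and Lemma~\ref{joint}, test whether
\begin{itemize}
\item[(i)] $M_1/p$ and $M_2/p$ are both graphic, or
\item[(ii)] $(M_1,\{p\})$ and $(M_2,\{p\})$ are both jointed.
\end{itemize}
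In case (i), the parallel connection of $M_1$ and $M_2$ shows that $M$ is a lift of the graphic matroid
$(M_1/p)\oplus(M_2/p)$, and a graph for the latter is a framework for $M$. In case (ii), Lemma~\ref{sum} gives a
framework.

Suppose that neither holds. We claim that every connected framework $G$ for $M$ is $2$-connected. If not, take
$G_1,G_2,v$ as in Lemma~\ref{cut}. Add an unbalanced loop $\ell$ at $v$, and let $M^+$ be the frame or
lifted-graphic matroid of the new graph that extends $M$. Both $E(G_1)$ and $E(G_2)$ span $\ell$. As $(A,B)$ is not
crossed, we may assume that $A$ spans $\ell$. Then $M^+=M_1^+\oplus_2M_2$, where $M_1^+\backslash\ell=M_1$. In the
frame case $(M^+,\{\ell\})$ is jointed, and Lemma~\ref{split} gives (ii). In the lifted-graphic case $M^+/\ell$ is
graphic, so it has no $M_2$-minor. This forces $\ell$ to be parallel to $p$ in $M_1^+$. But then
$M^+/\ell=(M_1/p)\oplus(M_2/p)$, and (i) holds. This proves the claim.

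The algorithm of Lemma~\ref{core} therefore finds a framework if $M$ has one. If no run produces a framework, we
report that $M$ is not quasi-graphic.
\end{proof}

For Theorem~\ref{main2} we use the method of Chen and Whittle \cite{CW} with a new family of graphs. A
{\em covering pair} in a graph is a pair of vertex-disjoint induced cycles that together contain every vertex. The
graphs are built with a switching argument of a familiar kind.

\begin{lemma}\label{switch}
For all $d,g$ there is an $s_0$ with the following property. Let $J$ have maximum degree at most $d$ and girth at
least $g$, let $U,W$ be disjoint sets of $s\ge s_0$ vertices each, and let $\pi:W\to U$ be a bijection. Then there is a
bijection $\mu:U\to W$ such that $\pi\mu$ is an $s$-cycle and adding the edges $u\mu(u)$ keeps the girth at least $g$.
\end{lemma}

\begin{proof}
Among the $\mu$ for which $\pi\mu$ is an $s$-cycle, maximise the girth $\gamma$ of the resulting graph, and then
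minimise the number of cycles of length $\gamma$. If $\gamma<g$, such a cycle uses an added edge $u_1w_1$. As $s$ is
large, there are added edges $u_2w_2$ and $u_3w_3$ such that the three are pairwise at distance more than $g$. Label
them so that $u_1,u_2,u_3$ occur in this order in $\pi\mu$, and replace them by $u_1w_2,u_2w_3,u_3w_1$. The permutation
is still an $s$-cycle. A cycle of length less than $g$ through one replacement edge must use all three, together with a
path from $w_i$ to $u_i$ for each $i$. It therefore has length at least $3\gamma$. This contradicts the choice of $\mu$.
\end{proof}

\begin{lemma}\label{graphs}
For every $g\ge3$ there are an $\varepsilon>0$ and arbitrarily large $g$-connected graphs $G$ of girth at least $g$ with
more than $2^{\varepsilon|E(G)|}$ covering pairs.
\end{lemma}

\begin{proof}
For some $d\ge 2g$ there are arbitrarily large connected $d$-regular bipartite Cayley graphs of girth at least $g$
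\cite{LPS}. A connected vertex-transitive graph of degree $d$ has connectivity at least $2d/3$ \cite{Watkins}, so these
graphs are $g$-connected. Fix one whose sides have size $s$, large enough for Lemma~\ref{switch} with degree bound
$d+4$. Take $N\ge3$ disjoint copies, the $i$th having sides $U_i^0$ and $U_i^1$. For all $i<N$ and $a,b\in\{0,1\}$, use
Lemma~\ref{switch} to add a perfect matching between $U_i^a$ and $U_{i+1}^b$.

Let $x\in\{0,1\}^N$ with $x_1=x_N=0$. Following the matchings through the sets $U_i^{x_i}$ gives a bijection
$\pi^0:U_1^0\to U_N^0$. The sets $U_i^{1-x_i}$ similarly give $\pi^1:U_1^1\to U_N^1$. Some pair $(\pi^0,\pi^1)$ arises from
at least $2^{N-2}/(s!)^2$ vectors $x$. For $a=0,1$, apply Lemma~\ref{switch} with this $\pi^a$ to add a perfect matching
between $U_N^a$ and $U_1^a$.

The resulting graph $G$ is $g$-connected, has girth at least $g$, and has at most $(d+4)sN$ edges. For each of the chosen
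vectors $x$, both $\bigcup_iU_i^{x_i}$ and its complement induce cycles. Since $d$ and $s$ are fixed, the lemma follows by
taking $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Take $G$ from Lemma~\ref{graphs} with $g=k+4$. Let $E=E(G)$ and $n=|V(G)|$, and let $M$ be $\FM(G,\emptyset)$ or
$\LM(G,\emptyset)$. Some covering pair has an edge set $Z\notin\mathcal A$. As observed in \cite{CW}, the set $Z$ is a
circuit-hyperplane of $\LM(G,\emptyset)$, which can be relaxed to a basis. It is also a basis of $\FM(G,\emptyset)$, which
can be tightened to a circuit-hyperplane. Either operation gives a matroid $M'$ whose rank function differs from that of $M$
only at $Z$. By Theorem~\ref{check}, $G$ is a framework for $M'$.

The matroids $M$ and $M'$ have rank $n$, and their rank functions are at least that of $\LM(G,\emptyset)$. Since $|E|>2n$,
one side of any partition $(A,B)$ of $E$ contains a cycle. So both matroids satisfy
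\[
r(A)+r(B)-n\ \ge\ r_{M(G)}(A)+r_{M(G)}(B)-(n-1).
\]
The cycle matroid of a $g$-connected graph of girth at least $g$ is $g$-connected \cite[Section~8.6]{Oxley}. Hence $M$ and
$M'$ are $k$-connected. For each vertex $v$, the same argument shows that the restriction of $M'$ to the hyperplane
$F_v=E(G-v)$ is $3$-connected. Moreover, $(M'|F_v)/e$ is non-graphic for every $e\in F_v$. Indeed, $G-v$ has a subdivision of
$K_4$ avoiding the ends of $e$, and this gives a $U_{4,6}$-minor.

Suppose that $M'$ is $\FM(G',\cB')$ or $\LM(G',\cB')$. We may take $G'$ to be connected, and then it has $n$ vertices. We
recover its stars from hyperplanes, much as in \cite{CG}. The set $F_v$ is unbalanced in $G'$. If $G'[F_v]$ were disconnected,
then we would be in the lifted-graphic case. By \eqref{rank} and $3$-connectivity, some component would be a single unbalanced
loop $e$, and $(M'|F_v)/e$ would be graphic. So $G'[F_v]$ is connected and has $n-1$ vertices. As $F_v$ is a flat, it equals
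$E(G'-v')$ for the remaining vertex $v'$.

Thus $G'$ and $G$ have the same stars, and they are equal up to the names of their vertices. But of $Z$ and any other covering
pair, one is a dependent bracelet of $M'$ and the other is an independent bracelet. This contradiction shows that $M'$ is neither
frame nor lifted-graphic.
\end{proof}

\end{document}
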